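\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\renewcommand{\Re}{\operatorname{Re}}
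\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hen}{\operatorname{Hen}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Absolute continuity determines analyticity]{Absolute continuity determines analyticity in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F. and M. Riesz theorem recovers absolute continuity on the circle from the disc algebra. The process cannot be reversed, since all diffeomorphisms of the circle preserve null sets. We show that it can be reversed in several variables, whether or not these commute. First, the universal structure projection computes the exact distance from an element of the Cuntz algebra to the non-commutative disc algebra, so that only the M\"obius automorphisms of the Cuntz algebra preserve absolutely continuous states. Second, a $C^1$ map between boundaries of strictly pseudoconvex domains pulls peak sets back to peak sets if and only if it extends to a proper holomorphic or antiholomorphic map. In particular, the peak sets of the ball algebra are not invariant under real analytic contact transformations. Finally, we find all $C^1$ symmetries of the Henkin measures along the standard scale of Hilbert function spaces on the ball. Rigidity holds exactly when the complete Nevanlinna--Pick property fails.
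\end{abstract}

\maketitle

\section{Introduction}

By the theorem of F. and M. Riesz, the disc algebra determines the Lebesgue null subsets of the circle: they are the sets that are null for all of its annihilating measures, and the closed ones are its peak sets. The null sets, for their part, retain no trace of the disc algebra. Every $C^1$ diffeomorphism of the circle preserves them, while only M\"obius maps preserve the algebra. The purpose of this paper is to show that this loss of information is special to one variable.

There are well developed notions of absolute continuity in several variables. For Popescu's non-commutative disc algebra $\A_d$, viewed inside the Cuntz algebra $\O_d$, the theory is due to Davidson, Katsoulis, Li and Pitts \cite{DKP},\cite{DLP} and to Kennedy \cite{Ken}. It is governed by the universal structure projection $\fq\in\A_d^{**}$: a state is absolutely continuous when it vanishes on $\fq$. In the commutative world, absolutely continuous measures are replaced by Henkin measures, both on strictly pseudoconvex domains \cite{Hen},\cite{CR} and for algebras of multipliers \cite{CD},\cite{CH}. Common frameworks for the two theories can be found in \cite{CT},\cite{BC}. All these works start from an algebra of analytic elements and derive a measure theory from it. We go in the other direction. Throughout, $d\geq2$.

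Our point of departure is the study by Clou\^atre, Martin and Timko \cite{CMT} of the functionals that annihilate $\A_d$. They found that such a functional may fail to be weak-$*$ continuous on $\A_d+\A_d^*$, and that the commutators $\fq a^*-a^*\fq$ with $a\in\A_d$ are responsible \cite[Theorem B]{CMT}. In Section \ref{S:nc}, we show that the failure of $\fq$ to be central encodes the entire algebra. The following combines Theorem \ref{T:dist} and Corollary \ref{C:aut}.

\begin{theoremx}\label{T:A}
For every $t\in\O_d$, we have
\[
\dist(t,\A_d)=\|\fq t(I-\fq)\|.
\]
An automorphism of $\O_d$ permutes the absolutely continuous states if and only if it is one of Voiculescu's M\"obius automorphisms.
\end{theoremx}

This mechanism is unavailable in a commutative algebra. The classical evidence also points away from rigidity there. For the algebra $\rA(\Omega)$ of a strictly pseudoconvex domain, the closed null sets are the peak sets. No geometric description of them is known, and the standard criteria involve only the contact structure of the boundary. Thus, sets of zero non-isotropic length are peak sets \cite{DO}, and a smooth compact submanifold of the sphere is a peak set precisely when it is complex tangential (see \cite{Nag} and \cite[Chapters 10 and 11]{Rud}). Nevertheless, our main result (Theorem \ref{T:peak}) says that peak sets determine the complex structure. Its proof occupies Sections \ref{S:contact} and \ref{S:complex}.

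\begin{theoremx}\label{T:B}
Let $\Omega\subset\bC^d$ and $\Omega'\subset\bC^{d'}$ be bounded strictly pseudoconvex domains with smooth boundary, where $d,d'\geq2$. For a $C^1$ map $F:\partial\Omega\to\partial\Omega'$, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The preimage of every peak set for $\rA(\Omega')$ is a peak set for $\rA(\Omega)$.
\item The image of every positive Henkin measure is a Henkin measure.
\item The map $F$ is the boundary value of a proper holomorphic or antiholomorphic map from $\Omega$ to $\Omega'$.
\end{enumerate}
\end{theoremx}

In particular, if a $C^1$ diffeomorphism of the boundaries matches the peak sets, then the two domains are biholomorphic or antibiholomorphic. Theorem \ref{T:B} also explains why a description of peak sets has been elusive. Even on the sphere, no such description can be invariant under contact transformations, or under maps that are bi-Lipschitz for both the Euclidean and the non-isotropic metric (Example \ref{E:contact}). The closest rigidity results that we know of concern diffeomorphisms preserving distinguished finite-dimensional families of curves, namely chains \cite{Che} and $\bR$-circles \cite{FV}. Our hypothesis is purely qualitative, and it is tested on a measure built over infinitely many scales.

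In Section \ref{S:mult}, we turn to the Henkin measures of multiplier algebras, whose nature is raised as a problem in \cite{Har} and \cite[Section 6]{CMT}. For $a>0$, let $\H_a$ be the space on the unit ball $\bB_d$ with reproducing kernel $(1-\ip{z,w})^{-a}$. Then $\H_1$ is the Drury--Arveson space, $\H_d$ is the Hardy space, and $\H_a$ has the complete Nevanlinna--Pick property exactly when $a\leq1$. In that range, Chalmoukis and Hartz \cite{CH} described the Henkin measures by means of an energy. Our last result (Theorem \ref{T:scale}) shows that no description of the same metric nature is possible beyond it. The first half is a short consequence of their theorem.

\begin{theoremx}\label{T:C}
Let $F$ be a $C^1$ diffeomorphism of the unit sphere of $\bC^d$. If $0<a\leq1$, then $F$ permutes the Henkin measures for $\H_a$ if and only if it is a contact map. If $a>1$, then it does so if and only if $F$ or $\ol F$ extends to an automorphism of $\bB_d$.
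\end{theoremx}

\section{Preliminaries}\label{S:prelim}

We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ that does not depend on the variables at hand, and $X\approx Y$ when $X\lesssim Y\lesssim X$.

\subsection{The universal structure projection}\label{SS:q}
The Cuntz algebra $\O_d$ is generated by isometries $s_1,\ldots,s_d$ with $\sum_js_js_j^*=I$. For a word $w=j_1\cdots j_k$, we put $s_w=s_{j_1}\cdots s_{j_k}$ and $|w|=k$, and we use similar notation for other $d$-tuples. The unital norm closed algebra $\A_d$ generated by $s_1,\ldots,s_d$ is completely isometrically isomorphic to the one generated by the left creation operators $L_1,\ldots,L_d$ on Fock space \cite{Pop96}. We let $\L_d$ be the weak-$*$ closure of the latter.

A hat denotes the weak-$*$ continuous extension of a map to the bidual. The projection $\fq\in\A_d^{**}\subset\O_d^{**}$ has the following properties; see \cite{DKP},\cite{DLP} and \cite[Subsection 2.2 and Lemma 2.6]{CMT}.
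\begin{enumerate}[{\rm (a)}]
\item For $a\in\A_d$, we have $\fq a(I-\fq)=0$.
\item The map $a(I-\fq)\mapsto a$ extends to a weak-$*$ homeomorphic isomorphism of $\A_d^{**}(I-\fq)$ onto $\L_d$.
\item Let $\pi$ be a unital $*$-representation of $\O_d$ and let $\fM$ be a closed invariant subspace for $\pi(\A_d)$. Then $\wh\pi(\fq)$ vanishes on $\fM$ if and only if $a\mapsto\pi(a)|_\fM$ extends weak-$*$ continuously to $\L_d$.
\end{enumerate}
A state $\phi$ on $\O_d$ is \emph{absolutely continuous} if $\phi|_{\A_d}$ extends weak-$*$ continuously to $\L_d$. This is equivalent to $\wh\phi(\fq)=0$. Indeed, by (b), a bounded net in $\A_d$ converging to $\fq$ converges to $0$ in $\L_d$. Conversely, if $\wh\phi(\fq)=0$ then $\phi(a)=\wh\phi(a(I-\fq))$, and (b) applies again.

\subsection{Henkin measures and peak sets}\label{SS:Henkin}
Let $\Omega$ be a bounded strictly pseudoconvex domain with $C^\infty$ boundary, and let $\rA(\Omega)$ be the algebra of continuous functions on $\ol\Omega$ that are holomorphic on $\Omega$. A compact set $K\subset\partial\Omega$, possibly empty, is a \emph{peak set} if some $f\in\rA(\Omega)$ satisfies $f=1$ on $K$ and $|f|<1$ on $\ol\Omega\setminus K$. A measure $\mu$ on $\partial\Omega$ is \emph{Henkin} if $\int f_nd\mu\to0$ for every bounded sequence $(f_n)$ in $\rA(\Omega)$ that tends to $0$ pointwise on $\Omega$. This property passes to limits in the norm of $\rA(\Omega)^*$. We need the following classical fact.

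\begin{theorem}\label{T:HCR}
A positive measure $\mu$ on $\partial\Omega$ is Henkin if and only if it vanishes on every peak set.
\end{theorem}
\begin{proof}
For necessity, integrate the powers of a peaking function. For sufficiency, recall that the Henkin measures are those that are absolutely continuous with respect to some representing measure for a fixed point of $\Omega$ \cite{Hen},\cite{CR}. By the Glicksberg--K\"onig--Seever theorem \cite[Theorem 9.4.4]{Rud}, $\mu$ is the sum of a positive Henkin measure and a positive measure carried by countably many compact sets that are null for all these representing measures. Annihilating measures are Henkin, so these sets are null for them too. They are thus peak sets by Bishop's theorem \cite[Section 10.3]{Rud}.
\end{proof}

Let $\bS_d=\partial\bB_d$. We denote by $\Hen(\H_a)$ the set of measures $\mu$ on $\bS_d$ such that $\int f_nd\mu\to0$ whenever $(f_n)$ is a sequence of polynomials that is bounded in the multiplier norm of $\H_a$ and tends to $0$ pointwise on $\bB_d$. Functions holomorphic near $\ol{\bB_d}$ may be used instead, since they are limits of polynomials in multiplier norm. That norm dominates the supremum norm, so every Henkin measure lies in $\Hen(\H_a)$. The next result is \cite[Theorem 1.4]{CH}, in the form valid for complete Nevanlinna--Pick spaces that is also proved there.

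\begin{theorem}\label{T:CH}
Let $0<a\leq1$. A measure lies in $\Hen(\H_a)$ if and only if it is absolutely continuous with respect to a probability measure $\nu$ on $\bS_d$ whose energy
\[
\sup_{1/2\leq r<1}\iint\Re\,(1-r\ip{\zeta,\xi})^{-a}\,d\nu(\zeta)d\nu(\xi)
\]
is finite.
\end{theorem}

\subsection{CR functions}\label{SS:CR}
For $\zeta\in\partial\Omega$, let $H_\zeta$ be the complex tangent space. A $C^1$ map on $\partial\Omega$ is CR if its differential is complex linear on every $H_\zeta$. For continuous functions, the condition is understood in the sense of distributions. We use three facts.
\begin{enumerate}[{\rm (a)}]
\item A continuous CR function on $\partial\Omega$ extends to an element of $\rA(\Omega)$. This is the Hartogs--Bochner theorem.
\item A $C^1$ CR function on an open subset of $\partial\Omega$ is locally a $C^1$ limit of holomorphic polynomials. This is the Baouendi--Treves theorem \cite[Theorem II.1.1]{BCH}.
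\item A continuous function on $\partial\Omega$ that is CR off its zero set is CR \cite{RS}.
\end{enumerate}

\section{Recovering the non-commutative disc algebra}\label{S:nc}

We first compute $\fq$ in some particular representations. The lemma is essentially contained in \cite[Section 5]{DKS}, and we include the short argument.

\begin{lemma}\label{L:DKS}
Let $\sigma:\O_d\to B(\fH)$ be a unital $*$-representation and put $S_j=\sigma(s_j)$. Let $\fE\subset\fH$ be a non-zero finite-dimensional subspace that is invariant for $S_1^*,\ldots,S_d^*$, and assume that their restrictions generate $B(\fE)$ as an algebra. Then the closed span $\fR$ of $\sigma(\A_d)\fE$ is reducing for $\sigma$, and $\wh\sigma(\fq)|_\fR=P_\fE$.
\end{lemma}
\begin{proof}
Each $S_j^*$ leaves $\fR$ invariant, so $\fR$ is reducing and we may assume that $\fR=\fH$. Put $P_n=\sum_{|w|=n}S_wP_\fE S_w^*$. Since $x=\sum_jS_jS_j^*x$ for $x\in\fE$, these projections increase, and their limit is $I$. Hence
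\[
\sum_{|w|=n}S_w(I-P_\fE)S_w^*=I-P_n
\]
tends strongly to $0$. By the Wold decomposition \cite[Theorem 1.3]{Pop89}, the restriction of $(S_1,\ldots,S_d)$ to $\fE^\perp$ is a multiple of $(L_1,\ldots,L_d)$. By property (c) of $\fq$, the range of $\wh\sigma(\fq)$ lies in $\fE$. By property (a), it is invariant for each $S_j^*$, so it is either $\{0\}$ or $\fE$.

Let $x\in\fE$ be a unit vector and let $x_1,\ldots,x_r$ be an orthonormal basis of $\fE$. For every $n$, we have
\[
\sum_{i=1}^r\sum_{|w|=n}|\ip{S_wx_i,x}|^2=\sum_{|w|=n}\|S_w^*x\|^2=1.
\]
Thus, for some fixed $i$ and infinitely many $n$, there is $a_n=\sum_{|w|=n}c_ws_w$ with $\sum|c_w|^2=1$ and $|\ip{\sigma(a_n)x_i,x}|\geq r^{-1/2}$. These isometries tend to $0$ in the weak-$*$ topology of $\L_d$. Therefore $\wh\sigma(\fq)\neq0$, by (c) again.
\end{proof}

The point of the next proof is that, when $d\geq2$, there is enough room to imitate any analytic functional inside a representation of this kind.

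\begin{theorem}\label{T:dist}
For every $t\in\O_d$, we have $\dist(t,\A_d)=\|\fq t(I-\fq)\|$.
\end{theorem}
\begin{proof}
Property (a) of $\fq$ gives $\|\fq t(I-\fq)\|\leq\dist(t,\A_d)$. For the other inequality, we may assume by density that $t=\sum_{|v|,|w|\leq m}c_{v,w}s_vs_w^*$ and $t\notin\A_d$. The Hahn--Banach theorem and the polar decomposition of functionals yield a unital $*$-representation $\pi$ on a separable infinite-dimensional space $\fH$, along with unit vectors $\xi,\eta$ such that $\eta\perp\pi(\A_d)\xi$ and
\begin{equation}\label{Eq:dual}
\dist(t,\A_d)=\ip{\pi(t)\xi,\eta}=\sum c_{v,w}\ip{S_w^*\xi,S_v^*\eta}.
\end{equation}
Here, $S_j=\pi(s_j)$. The formula $Ux=(S_1^*x,\ldots,S_d^*x)$ defines a unitary $U:\fH\to\fH^d$, and every such unitary arises in this way from a representation of $\O_d$. The space $\fK=(\pi(\A_d)\xi)^\perp$ contains $\eta$, is orthogonal to $\xi$, and satisfies $U\fK\subset\fK^d$.

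Let $\fG$ be the span of the vectors $S_w^*\xi$ and $S_w^*\eta$ with $|w|\leq m$. We claim that there are a finite-dimensional subspace $\fE\subset\fK$ containing $\eta$ and a unitary $U':\fH\to\fH^d$ such that
\[
U'\fE\subset\fE^d\qand U'|_\fG=U|_\fG.
\]
If $\fK$ is finite-dimensional, take $\fE=\fK$ and $U'=U$. Otherwise, put $\fE_0=P_\fK\fG$ and $\fN=(I-P_\fK)\fG$. Choose a finite-dimensional space $\fE$ with $\fE_0\subset\fE\subset\fK$, so large that $U\fE_0\subset\fE^d$ and $\dim\fE\geq\dim\fN$. The vectors of $\fE^d$ that are orthogonal to $U(\fE_0\oplus\fN)$ form a space of dimension at least
\[
d\dim\fE-\dim\fE_0-\dim\fN\geq\dim(\fE\ominus\fE_0).
\]
We may therefore extend $U|_{\fE_0\oplus\fN}$ to an isometry on $\fE\oplus\fN$ that maps $\fE$ into $\fE^d$. Any unitary extension $U'$ of this isometry establishes the claim.

Next, let $W$ range over the unitary group of $\fE^d$, and consider the condition that the $d$ components of the isometry $WU'|_\fE$ generate $B(\fE)$ as an algebra. Every isometry from $\fE$ to $\fE^d$ has this form. Hence the condition holds for some $W$: take the first two components to be $2^{-1/2}$ times a cyclic shift and $2^{-1/2}$ times a diagonal unitary with distinct eigenvalues. The condition is implied by the non-vanishing of a suitable determinant, which is a non-zero real analytic function on a connected group. It thus holds for a dense set of unitaries $W$.

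Let $\eps>0$. The right side of \eqref{Eq:dual} is unchanged when $U$ is replaced by $U'$. Choosing $W$ as above and close to the identity, we see that the representation $\sigma$ corresponding to $(W\oplus I)U'$ satisfies
\[
|\ip{\sigma(t)\xi,\eta}|>\dist(t,\A_d)-\eps.
\]
Apply Lemma \ref{L:DKS} and put $\xi'=P_\fR\xi$. Then $\xi'\perp\fE$ and $\eta\in\fE$, whence
\[
\ip{\sigma(t)\xi,\eta}=\ip{\sigma(t)\xi',\eta}=\ip{\wh\sigma(\fq t(I-\fq))\xi',\eta}.
\]
We conclude that $\|\fq t(I-\fq)\|>\dist(t,\A_d)-\eps$.
\end{proof}

In particular, only the scalars in $\O_d$ commute with $\fq$. Voiculescu \cite{Voi} constructed an action of the automorphism group of $\bB_d$ on $\O_d$, which leaves $\A_d$ invariant and is implemented there by unitaries on Fock space. We call these the \emph{M\"obius automorphisms}. Every completely isometric automorphism of $\A_d$ is the restriction of one of them \cite{DP},\cite{Pop10}.

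\begin{corollary}\label{C:aut}
An automorphism $\alpha$ of $\O_d$ permutes the absolutely continuous states if and only if it is a M\"obius automorphism.
\end{corollary}
\begin{proof}
Sufficiency follows from the unitary implementation. Conversely, the assumption says that the same normal states on $\O_d^{**}$ vanish on $\fq$ and on $\alpha^{**}(\fq)$. These projections are then equal, and Theorem \ref{T:dist} gives $\alpha(\A_d)=\A_d$.
\end{proof}

\section{Recovering the contact structure}\label{S:contact}

We prove Theorem \ref{T:B} and the rigid half of Theorem \ref{T:C} simultaneously. In this section and the next, $\Omega$ and $\Omega'$ are as in Theorem \ref{T:B}, and $F:\partial\Omega\to\partial\Omega'$ is a $C^1$ map. We call $F$ \emph{admissible} in either of the following cases.
\begin{enumerate}[{\rm (I)}]
\item For every positive Henkin measure $\mu$, the image $F_*\mu$ is Henkin.
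\item We have $\Omega=\Omega'=\bB_d$, and there is $a\geq1$ such that $F_*\mu\in\Hen(\H_a)$ for every positive Henkin measure $\mu$.
\end{enumerate}

\subsection{Local models}\label{SS:model}
Fix $p\in\partial\Omega$. By the usual normalization of the Levi polynomial, there are holomorphic coordinates near $p$ in which $p=e_1=(1,0,\ldots,0)$ and $\Omega$ has a smooth defining function
\[
\rho(x)=|x|^2-1+O(|x-e_1|^3).
\]
Let $D$ and $M$ be the intersections of $\Omega$ and $\partial\Omega$ with a small coordinate ball centred at $e_1$. Then $D$ is convex. In case (II), we merely rotate, and take $D=\bB_d$, $M=\bS_d$ and $\rho(x)=|x|^2-1$. For $\zeta\in M$ and $v$ tangent to $M$ at $\zeta$, put
\[
n(\zeta)=\Big(\frac{\partial\rho}{\partial\ol{x_j}}(\zeta)\Big)_j,\qquad \Phi(x,\zeta)=\ip{\zeta-x,n(\zeta)},\qquad \theta(v)=-i\ip{v,n(\zeta)}.
\]
The $1$-form $\theta$ is real, and its kernel is $H_\zeta=n(\zeta)^\perp$. Note that $n(e_1)=e_1$ and that the differential of $n$ at $e_1$ is the identity. Taylor's formula gives
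\begin{equation}\label{Eq:Taylor}
\rho(x)=-2\Re\Phi(x,\zeta)+c(x,\zeta)|x-\zeta|^2,
\end{equation}
where $1/2\leq c\leq2$ and $c(x,\zeta)\to1$ as $x,\zeta\to e_1$. Thus $|x-\zeta|^2\leq4\Re\Phi(x,\zeta)$ for $x\in\ol D$. We also have the identity
\begin{equation}\label{Eq:cocycle}
\Phi(x,\xi)-\Phi(x,\zeta)-\Phi(\zeta,\xi)=\ip{\zeta-x,n(\xi)-n(\zeta)}.
\end{equation}
Together, these imply that
\begin{equation}\label{Eq:triangle}
|\Phi(\zeta,\xi)|\lesssim|\Phi(x,\zeta)|+|\Phi(x,\xi)|,\quad x\in\ol D,\ \zeta,\xi\in M.
\end{equation}

We make the same choices for $\Omega'$ at $F(p)$, and mark them with a prime. Fix an open neighbourhood $M_0$ of $e_1$ with compact closure in $M$, such that $F(\ol{M_0})\subset M'$ and $\Re\ip{e_1,n(\zeta)}\geq1/2$ on $\ol{M_0}$.

For $f$ holomorphic near $\ol{D'}$, let $\|f\|$ denote the supremum norm on $D'$ in case (I), and the multiplier norm on $\H_a$ in case (II). A \emph{test sequence} is a sequence of such functions that is bounded in this norm and tends to $0$ uniformly on compact subsets of $D'$.

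\begin{lemma}\label{L:local}
Let $F$ be admissible and let $\mu$ be a positive Henkin measure supported in $\ol{M_0}$. Then $\int f_n\circ F\,d\mu\to0$ for every test sequence $(f_n)$.
\end{lemma}
\begin{proof}
Only case (I) requires an argument, and it suffices to find a subsequence along which the conclusion holds. Let $\chi$ be a smooth function with compact support in the coordinate ball at $F(p)$, equal to $1$ on $F(\ol{M_0})$. The $\ol\partial$-closed forms $f_n\ol\partial\chi$ are uniformly bounded on $\Omega'$. By \cite{Ker}, the equations $\ol\partial u_n=f_n\ol\partial\chi$ have solutions that are bounded in a H\"older norm on $\ol{\Omega'}$. Passing to a subsequence, we may assume that $(u_n)$ converges uniformly to some $u$, which then lies in $\rA(\Omega')$. The functions $g_n=\chi f_n-u_n+u$ are bounded in $\rA(\Omega')$ and tend to $0$ pointwise on $\Omega'$, so $\int g_n\circ F\,d\mu\to0$. Finally, $g_n-f_n\to0$ uniformly on $F(\ol{M_0})$.
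\end{proof}

\subsection{Transverse and tangential curves}
A $C^1$ embedding $\gamma$ of a compact interval in $M$ is a \emph{transverse arc} if $\theta(\dot\gamma)$ never vanishes. The next two lemmas are versions of classical results; compare with \cite{NW} and \cite[Section 11.2]{Rud} for the first, and with \cite{DO} for the second.

\begin{lemma}\label{L:transverse}
Let $\mu$ be absolutely continuous with respect to length on a finite union of transverse arcs in $M_0$. Then
\[
\lim_{\delta\to0^+}\int\big(f(\zeta-\delta e_1)-f(\zeta)\big)d\mu(\zeta)=0,
\]
uniformly for $f$ in the unit ball of $\rA(\Omega)$. In particular, $\mu$ is Henkin.
\end{lemma}
\begin{proof}
We may consider a single arc $\gamma:[0,1]\to M_0$. By \eqref{Eq:Taylor}, if $y>0$ is small, $\zeta\in M_0$ and $\tau\in H_\zeta$ satisfies $|\tau|\leq\sqrt y/4$, then $\zeta-ye_1+\tau\in D$. Cauchy's estimate gives
\[
|f'(\zeta-ye_1)\tau|\leq4y^{-1/2}|\tau|,\quad\tau\in H_\zeta.
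\]
Write $\dot\gamma(t)=k(t)e_1+\tau(t)$ with $\tau(t)\in H_{\gamma(t)}$. The complex function $k$ is continuous and never zero. For $g(t,y)=f(\gamma(t)-ye_1)$, we find $k\,\partial_yg=-\partial_tg+O(y^{-1/2})$. Multiply by a smooth function $\psi$ with compact support in $(0,1)$, integrate by parts in $t$, and then integrate over $0<y<\delta$. We obtain
\[
\Big|\int_0^1\psi(t)k(t)\big(g(t,\delta)-g(t,0)\big)dt\Big|\leq C_\psi\sqrt\delta.
\]
The functions $\psi k$ are dense in $L^1(0,1)$, which proves the first statement. It exhibits $\mu$ as a limit in $\rA(\Omega)^*$ of measures with compact support in $\Omega$, and the second statement follows.
\end{proof}

\begin{lemma}\label{L:tangential}
Let $\sigma:[0,1]\to M'$ be a $C^1$ path with $\theta'(\dot\sigma)=0$. Then
\begin{equation}\label{Eq:tangential}
|\Phi'(\sigma(s),\sigma(t))|\lesssim|s-t|^2,
\end{equation}
and some test sequence tends to $1$ uniformly on $\sigma$.
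\end{lemma}
\begin{proof}
The estimate follows from
\[
\Phi'(\sigma(s),\sigma(t))=\int_s^t\ip{\dot\sigma(r),n'(\sigma(t))-n'(\sigma(r))}dr.
\]
Put $g_m=\sum_{k=1}^m(1+m^2\Phi'(\cdot,\sigma(k/m)))^{-1}$. Each term has positive real part on $\ol{D'}$. In case (II), the same is true of the corresponding multiplication operator, since $z\mapsto\ip{z,\xi}$ is a contractive multiplier of $\H_a$ when $a\geq1$ and $\xi\in\bS_d$. Hence $f_m=1-\exp(-\sqrt m\,g_m)$ satisfies $\|f_m\|\leq2$. On compact subsets of $D'$, we have $g_m=O(1/m)$. On $\sigma$, the estimate \eqref{Eq:tangential} shows that $\Re g_m$ is bounded below by a positive constant.
\end{proof}

We say that $F$ is a \emph{contact map} if $dF_\zeta(H_\zeta)\subset H_{F(\zeta)}$ for every $\zeta$. Equivalently, $F^*\theta'=\lambda\theta$ for a continuous real function $\lambda$, which is allowed to vanish. The sign of $\lambda$ does not depend on the local models.

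\begin{proposition}\label{P:contact}
An admissible map is a contact map, and $\lambda$ does not vanish identically.
\end{proposition}
\begin{proof}
Suppose otherwise. Near some point $p$, there is then a continuous vector field that is annihilated by $F^*\theta'$ but nowhere by $\theta$. Peano's existence theorem yields a transverse arc $\gamma$ in $M_0$ such that $\sigma=F\circ\gamma$ satisfies $\theta'(\dot\sigma)=0$.

Length measure on $\gamma$ is Henkin by Lemma \ref{L:transverse}. Thus, Lemmas \ref{L:local} and \ref{L:tangential} contradict one another.
\end{proof}

We also need a uniform form of the differentiability of contact maps in the sense of Pansu \cite{Pan}.

\begin{lemma}\label{L:Pansu}
Let $F$ be a $C^1$ contact map. As $x,\zeta\to e_1$ in $M$, we have
\begin{equation}\label{Eq:Pansu}
\Im\Phi'(F(x),F(\zeta))=\lambda(e_1)\Im\Phi(x,\zeta)+o(|\Phi(x,\zeta)|).
\end{equation}
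Furthermore, the differential $T=dF_{e_1}$ satisfies
\begin{equation}\label{Eq:symp}
\Im\ip{Tv,Tw}=\lambda(e_1)\Im\ip{v,w},\quad v,w\in H_{e_1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $r=|x-\zeta|$, so that $r^2\lesssim|\Phi(x,\zeta)|$. A segment in a fixed chart gives a path $\gamma:[0,1]\to M$ from $\zeta$ to $x$ with $|\dot\gamma|\lesssim r$ and $|\ddot\gamma|\lesssim r^2$. We have
\[
-\Im\Phi(x,\zeta)=\int_0^1\theta(\dot\gamma(s))ds-\int_0^1\Im\ip{\dot\gamma(s),n(\gamma(s))-n(\zeta)}ds.
\]
Since $\dot\gamma(s)=\dot\gamma(0)+o(r)$ and $n(\gamma(s))-n(\zeta)=s\dot\gamma(0)+o(r)$, the last integral is $o(r^2)$. The same argument applies to $F\circ\gamma$, whence
\[
-\Im\Phi'(F(x),F(\zeta))=\int_0^1\lambda(\gamma(s))\theta(\dot\gamma(s))ds+o(r^2).
\]
The function $\theta(\dot\gamma)$ has derivative $O(r^2)$ and mean $O(|\Phi(x,\zeta)|)$, so it is $O(|\Phi(x,\zeta)|)$ pointwise. Now \eqref{Eq:Pansu} follows from the continuity of $\lambda$.

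Next, take $\zeta=e_1$ and points $x=e_1+tv+O(t^2)$, $\xi=e_1+tw+O(t^2)$ of $M$. The three terms on the left side of \eqref{Eq:cocycle} are $O(t^2)$, and the right side is $-t^2\ip{v,w}+o(t^2)$. For the images of these points, the right side is $-t^2\ip{Tv,Tw}+o(t^2)$. Taking imaginary parts and applying \eqref{Eq:Pansu} three times, we obtain \eqref{Eq:symp}.
\end{proof}

\section{Recovering the complex structure}\label{S:complex}

Until the end of the proof of Proposition \ref{P:CR}, we assume that $F$ is a contact map, that $\lambda(e_1)>0$, and that $T=dF_{e_1}$ is \emph{not} complex linear on $H_{e_1}$. Thus, there is a unit vector $e\in H_{e_1}$ such that
\[
T(ue)=uA+\ol uB,\quad u\in\bC,
\]
where $A,B\in\bC^{d'}$ and $B\neq0$. In case (II), we assume that $a>1$. In case (I), we put $a=2$. Fix an integer $N>2d+a$.

Our plan is as follows. Each interior point near $e_1$ has two representing measures whose images under $F$ can be told apart by a bounded holomorphic function, and by a definite amount. Exchanging one for the other has no effect on $\rA(\Omega)$. Making such exchanges at infinitely many scales, we will build a Henkin measure that witnesses the failure of admissibility.

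\subsection{Two representing measures}
By a \emph{slice}, we mean a curve contained in $M_0$ that bounds the non-empty intersection of $D$ with a complex line. Because $D$ is convex, the line is not tangent to $M$ at any point of the slice. Hence a slice is a finite union of transverse arcs. Two distinct slices have at most one point in common.

For $\zeta\in M_0$, let $e_\zeta$ be the orthogonal projection of $e$ onto $H_\zeta$. Given $v\in\bC$ and a small $\delta>0$, consider the complex line
\[
x(u)=\zeta-\delta e_1+u(\sqrt\delta\,e_\zeta+\delta ve_1),\quad u\in\bC.
\]
We keep $v$ fixed. As $\zeta\to e_1$ and $\delta\to0$, we have
\begin{equation}\label{Eq:rescale}
\delta^{-1/2}(x(u)-\zeta)\to ue\qand\delta^{-1}\Phi(x(u),\zeta)\to1-uv,
\end{equation}
locally uniformly in $u$. By \eqref{Eq:Taylor}, it follows that $\delta^{-1}\rho(x(u))\to|u|^2-2\Re(1-uv)$. Therefore, the convex domain $G=\{u:x(u)\in D\}$ contains $0$, and its boundary converges to the circle
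\begin{equation}\label{Eq:circle}
|u|^2=2-uv-\ol{uv}.
\end{equation}
Let $\omega^v_{\zeta,\delta}$ be the image under $u\mapsto x(u)$ of the harmonic measure of $G$ at $0$. This probability measure represents the point $\zeta-\delta e_1$ for $\rA(\Omega)$. It is absolutely continuous with respect to length on a slice lying within $O(\sqrt\delta)$ of $\zeta$. The harmonic measures themselves converge weak-$*$ to the unique probability measure $m_v$ on the circle \eqref{Eq:circle} such that $\int u^kdm_v=0$ for all $k\geq1$.

Given $t>0$ and a unimodular constant $\alpha$, put $h(z)=\alpha z(1+tz)^{-N-2}$. For $\xi\in M'$, define
\[
b_{\xi,\delta}(y)=\delta^{-1/2}\ip{y-\xi,B}\,h\big(\delta^{-1}\Phi'(y,\xi)\big).
\]
This function is holomorphic near $\ol{D'}$. The following computation is the heart of the proof.

\begin{lemma}\label{L:key}
We may choose $v,t,\alpha$, positive constants $c_0,\eta,\delta_0$ and an open neighbourhood $U\subset M_0$ of $e_1$ in such a way that
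\[
\Re\int b_{\xi,\delta}\circ F\;d\big(\omega^{v}_{\zeta,\delta}-\omega^{-v}_{\zeta,\delta}\big)\geq c_0
\]
whenever $\zeta\in U$, $0<\delta<\delta_0$ and $\xi\in M'$ satisfy $|\Phi'(F(\zeta),\xi)|\leq\eta\delta$.
\end{lemma}
\begin{proof}
It suffices to arrange that the integral has a positive limit as $\zeta\to e_1$, $\delta\to0$ and $\delta^{-1}\Phi'(F(\zeta),\xi)\to0$. In that regime, $|F(\zeta)-\xi|=o(\sqrt\delta)$. Write $\lambda=\lambda(e_1)$, $\kappa=\ip{A,B}$ and $s=|A|^2+|B|^2$. Let $u\in\partial G$ and $y=F(x(u))$. Because $F$ is $C^1$, we infer from \eqref{Eq:rescale} that
\[
\delta^{-1/2}\ip{y-\xi,B}=Z(u)+o(1),\quad\text{where }Z(u)=\kappa u+|B|^2\ol u.
\]
By \eqref{Eq:cocycle}, we have $\Phi'(y,\xi)=\Phi'(y,F(\zeta))+o(\delta)$. Using \eqref{Eq:Taylor} for the real part and \eqref{Eq:Pansu} for the imaginary part, we find
\[
\delta^{-1}\Phi'(y,\xi)=W_v(u)+o(1),\quad\text{where }W_v(u)=\tfrac12|uA+\ol uB|^2-i\lambda\Im(uv).
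\]
Both errors are uniform in $u$. Consequently,
\[
\int b_{\xi,\delta}\circ F\,d\omega^v_{\zeta,\delta}\longrightarrow\int Z\,h(W_v)\,dm_v.
\]
As $t\to0$, the right side tends to $\alpha J(v)$, where $J(v)=\int ZW_v\,dm_v$.

We now compute $J$. On the circle \eqref{Eq:circle}, we have
\[
W_v(u)=s-\tfrac12(s+\lambda)uv-\tfrac12(s-\lambda)\ol{uv}+\tfrac12\kappa u^2+\tfrac12\ol\kappa\,\ol u^2.
\]
Multiplying \eqref{Eq:circle} by $1$, $u$ and $\ol u$ and integrating gives
\[
\int|u|^2dm_v=2,\qquad\int u^2\ol u\,dm_v=-2\ol v,\qquad\int u\ol u^2dm_v=-2v.
\]
Hence
\[
\int uW_v\,dm_v=-\ol\kappa v-(s-\lambda)\ol v\qand\int\ol uW_v\,dm_v=-(s+\lambda)v-\kappa\ol v,
\]
so that
\[
J(v)=-\big(|\kappa|^2+(s+\lambda)|B|^2\big)v-\kappa\big(s-\lambda+|B|^2\big)\ol v.
\]
The coefficient of $v$ is not zero, because $\lambda>0$ and $B\neq0$. Choose $v$ and $\alpha$ so that $\alpha J(v)>0$. Then $\alpha(J(v)-J(-v))>0$, and for small $t$ the limit under consideration has positive real part. This is all that is required.
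\end{proof}

We fix these choices. By \eqref{Eq:symp}, the map $T$ is injective on $H_{e_1}$. Since $\theta'\circ T=\lambda(e_1)\theta$, it is injective on the whole tangent space. Shrinking $U$, we may thus assume that $F$ is injective on $U$ and that $\lambda>0$ there.

\subsection{Sums of test functions}
Put $w_{\xi,\delta}(y)=(1+\delta^{-1}|\Phi'(y,\xi)|)^{-1}$. The next estimate allows us to apply Lemma \ref{L:key} at many points at once.

\begin{lemma}\label{L:sum}
For every $C_0$, there is $C_1$ with the following property. Let $0<\delta\leq1$, and let $(\xi_k)$ be finitely many points of $M'$ such that $\sum_kw_{\xi_k,\delta}^a\leq C_0$ on $D'$. Then $\|\sum_k\eps_kb_{\xi_k,\delta}\|\leq C_1$ for all choices of signs $\eps_k=\pm1$.
\end{lemma}
\begin{proof}
Write $w_k=w_{\xi_k,\delta}$ and $\phi=\sum_k\eps_kb_{\xi_k,\delta}$. We have $\delta^{-1/2}|y-\xi_k|\lesssim w_k(y)^{-1/2}$, while $h$ and each of its derivatives are $O((1+|z|)^{-N-1})$ on the right half plane. Thus, for $0\leq j\leq d$, the derivatives of $\phi$ of order $j$ are bounded by a constant multiple of
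\begin{equation}\label{Eq:deriv}
\delta^{-j}\sum_kw_k^N.
\end{equation}
Since $\sum_kw_k^N\leq C_0$, this settles case (I).

For case (II), let $R$ be the radial derivative, put $Q=2d+a$, and let $V$ be the measure on $\bB_d$ with density $(1-|y|^2)^{Q-d-1}$. Up to a constant factor, $\H_Q$ is the Bergman space of $V$. Comparing norms of monomials shows that $I+R$ is an isomorphism from $\H_s$ onto $\H_{s+2}$ for every $s>0$. In particular, $\|f\|_{\H_a}\approx\|(I+R)^df\|_{L^2(V)}$. For $f\in\H_a$, we have
\[
(I+R)^d(\phi f)=\sum_{j=0}^d\binom dj(R^j\phi)\,(I+R)^{d-j}f.
\]
The term with $j=0$ is controlled because $\phi$ is bounded. Let $1\leq j\leq d$ and put $s=Q-2j\geq a$, so that $(I+R)^{d-j}f\in\H_s$. By \eqref{Eq:deriv}, it suffices to bound the norm of the inclusion of $\H_s$ in $L^2(\nu)$, where $d\nu=\delta^{-2j}\sum_kw_k^NdV$. By Schur's test, the square of that norm is at most $\sup_z\int|1-\ip{z,y}|^{-s}d\nu(y)$. It is therefore enough to show that
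\begin{equation}\label{Eq:Schur}
\int\frac{w_k(y)^N}{|1-\ip{z,y}|^s}dV(y)\lesssim\delta^{2j}w_k(z)^s,\quad z\in\bB_d.
\end{equation}

We use the standard bound $V(\{y:|1-\ip{z,y}|<r\})\lesssim r^Q$, valid for $z\in\ol{\bB_d}$ and $r>0$. As $N>Q$, it implies that $\int w_k^NdV\lesssim\delta^Q$. Now put $r=\delta+|1-\ip{z,\xi_k}|$. The region where $|1-\ip{z,y}|\geq r/4$ contributes $O(\delta^Qr^{-s})$ to \eqref{Eq:Schur}. On the remaining region, the triangle inequality for $|1-\ip{\cdot,\cdot}|^{1/2}$ \cite[Proposition 5.1.2]{Rud} gives $w_k(y)\leq4\delta/r$. Since $s<Q$, its contribution is $O((\delta/r)^Nr^{Q-s})$, which is also $O(\delta^Qr^{-s})$. Finally, $\delta^Qr^{-s}=\delta^{2j}w_k(z)^s$.
\end{proof}

\subsection{Construction of a Henkin measure}
Let $\P$ be the set of probability measures that are absolutely continuous with respect to length on a finite union of slices contained in $U$. They are Henkin by Lemma \ref{L:transverse}. In the next lemma, it is essential that the constants do not depend on $\mu$. Random signs are used here much as in the construction of Ryll--Wojtaszczyk polynomials and of inner functions on the ball (see \cite{Rud86}).

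\begin{lemma}\label{L:step}
There is a constant $C_1$ with the following property. For every $\mu\in\P$ and all sufficiently small $\delta>0$, there are a measure $\mu_\delta\in\P$ and a function $f_\delta$ holomorphic near $\ol{D'}$ such that
\[
\|f_\delta\|\leq C_1\qand\Re\int f_\delta\circ F\,d\mu_\delta\geq c_0/4.
\]
As $\delta\to0$, the functions $f_\delta$ tend to $0$ uniformly on compact subsets of $D'$, and $\mu_\delta\to\mu$ both weak-$*$ and in the norm of $\rA(\Omega)^*$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset U$ be a finite union of slices carrying $\mu$. The slices cross at finitely many points and $\mu$ has no atoms. Hence there is a union $E\subset\Gamma$ of finitely many pairwise disjoint transverse arcs with $\mu(E)\geq1/2$. Their images under $F$ are pairwise disjoint transverse arcs in $M'$. Parametrize each image $\sigma$ so that $\theta'(\dot\sigma)=1$. Then
\begin{equation}\label{Eq:arc}
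\Phi'(\sigma(r),\sigma(r'))=i(r'-r)(1+o(1)),
\end{equation}
uniformly as $r-r'\to0$. Cut the parameter intervals into pieces with lengths between $\eta\delta/4$ and $\eta\delta/2$. This partitions $E$ into $O(1/\delta)$ sets $E_k$. Let $\xi_k$ be the initial point of the piece $F(E_k)$. For small $\delta$, \eqref{Eq:arc} gives
\begin{equation}\label{Eq:close}
|\Phi'(F(\zeta),\xi_k)|\leq\eta\delta,\quad\zeta\in E_k.
\end{equation}

We verify the hypothesis of Lemma \ref{L:sum}. For pairs of points of $F(E)$ that lie on different arcs, or whose parameters are not close, $|\Phi'|$ is bounded below by a positive constant depending on $E$. For the other pairs, we use \eqref{Eq:arc}. It follows that, for every $l$,
\[
\sum_kw_{\xi_k,\delta}(\xi_l)^a\leq2\sum_{j=0}^\infty(1+j\eta/8)^{-a}+C_E\,\delta^{a-1}.
\]
Because $a>1$, the series converges and the last term is at most $1$ for small $\delta$. Given $y\in D'$, choose $l$ so as to minimize $|\Phi'(y,\xi_l)|$. Then \eqref{Eq:triangle} gives $w_{\xi_k,\delta}(y)\lesssim w_{\xi_k,\delta}(\xi_l)$ for all $k$. Thus, Lemma \ref{L:sum} applies with a constant $C_0$ that does not depend on $\mu$. For each choice of signs $\eps=(\eps_k)$, the function
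\[
f^\eps=\sum_k\eps_kb_{\xi_k,\delta}
\]
satisfies $\|f^\eps\|\leq C_1$. By \eqref{Eq:deriv}, it is $O(\delta^{N-1})$ on each compact subset of $D'$.

Next, we construct the measures. Partition $\Gamma$ into finitely many Borel sets of diameter at most $\delta$, each contained in some $E_k$ or in $\Gamma\setminus E$. Move the $\mu$-mass of each set to one of its points. We obtain a finitely supported probability measure $\nu$ with $\nu(E)\geq1/2$. The unit ball of $\rA(\Omega)$ is equicontinuous on the compact set $\Gamma-\delta e_1\subset D$. If the partition is fine enough, then
\begin{equation}\label{Eq:discrete}
\Big|\int f(\zeta-\delta e_1)\,d(\mu-\nu)(\zeta)\Big|\leq\delta
\end{equation}
for all $f$ in that unit ball. Put $\eps(\zeta)=\eps_k$ for $\zeta\in E_k$ and $\eps(\zeta)=1$ for $\zeta\notin E$, and define
\[
\mu^\eps=\int\omega^{\eps(\zeta)v}_{\zeta,\delta}\,d\nu(\zeta).
\]
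No mass is moved by more than $O(\sqrt\delta)$. Therefore, $\mu^\eps\in\P$ for small $\delta$, and $\mu^\eps\to\mu$ weak-$*$. For $f\in\rA(\Omega)$, we have $\int fd\mu^\eps=\int f(\zeta-\delta e_1)d\nu(\zeta)$. By \eqref{Eq:discrete} and Lemma \ref{L:transverse}, we see that $\mu^\eps\to\mu$ in $\rA(\Omega)^*$. All of this is uniform in the signs.

Finally, let the signs be independent and uniformly distributed. The expectation of $\eps_k\omega^{\eps(\zeta)v}_{\zeta,\delta}$ is $\frac12(\omega^v_{\zeta,\delta}-\omega^{-v}_{\zeta,\delta})$ if $\zeta\in E_k$, and it is zero otherwise. By \eqref{Eq:close} and Lemma \ref{L:key}, the expectation of $\Re\int f^\eps\circ F\,d\mu^\eps$ equals
\[
\frac12\sum_k\int_{E_k}\Big(\Re\int b_{\xi_k,\delta}\circ F\;d\big(\omega^v_{\zeta,\delta}-\omega^{-v}_{\zeta,\delta}\big)\Big)d\nu(\zeta)\geq\frac{c_0}2\nu(E)\geq\frac{c_0}4.
\]
We take $f_\delta=f^\eps$ and $\mu_\delta=\mu^\eps$ for a choice of signs that does at least as well.
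\end{proof}

\begin{proposition}\label{P:CR}
Let $F$ be admissible, with $a>1$ in case (II). If $\lambda(p)>0$, then $dF_p$ is complex linear on $H_p$.
\end{proposition}
\begin{proof}
Otherwise, the standing assumptions of this section hold at $p$. Start with any $\mu_0\in\P$. Applying Lemma \ref{L:step} repeatedly, we obtain measures $\mu_n\in\P$ and a test sequence $(f_n)$ such that, for every $n\geq1$,
\[
\Re\int f_n\circ F\,d\mu_n\geq c_0/4,\qquad\|\mu_n-\mu_{n-1}\|_{\rA(\Omega)^*}\leq2^{-n}
\]
and
\[
\Big|\int f_j\circ F\,d(\mu_n-\mu_{n-1})\Big|\leq2^{-n}c_0/8,\quad1\leq j<n.
\]
Let $\mu$ be a weak-$*$ cluster point of $(\mu_n)$. It is a probability measure supported in $\ol U$. It is the limit of $(\mu_n)$ in $\rA(\Omega)^*$, so it is Henkin. On the other hand, $\Re\int f_n\circ F\,d\mu\geq c_0/8$ for every $n$. This contradicts Lemma \ref{L:local}.
\end{proof}

\subsection{The global statement}
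It remains to exclude a change of sign of $\lambda$.

\begin{theorem}\label{T:admissible}
Let $F$ be admissible, with $a>1$ in case (II). Then $F$ extends to a continuous map on $\ol\Omega$ whose restriction to $\Omega$ is a proper holomorphic or antiholomorphic map into $\Omega'$.
\end{theorem}
\begin{proof}
Replacing $F$ and $\Omega'$ by their complex conjugates preserves admissibility and reverses the sign of $\lambda$. By Proposition \ref{P:contact}, we may thus assume that the open set $X\subset\partial\Omega$ where $\lambda>0$ is not empty. By Proposition \ref{P:CR} and continuity, $dF_\zeta$ is complex linear on $H_\zeta$ for every $\zeta\in\ol X$. It then extends uniquely to a complex linear map $F'(\zeta):\bC^d\to\bC^{d'}$, which depends continuously on $\zeta\in\ol X$. By fact (b) of Subsection \ref{SS:CR}, the entries of $F'$ are CR on $X$.

Taking $v=iw$ in \eqref{Eq:symp} shows that $F'(\zeta)$ is injective on $H_\zeta$ when $\zeta\in X$, and vanishes on $H_\zeta$ when $\zeta\in\ol X\setminus X$. Moreover, for $\zeta\in X$, it maps $H_\zeta$ into $H_{F(\zeta)}$ while its range is not contained in $H_{F(\zeta)}$. So $F'$ has rank $d\geq2$ on $X$, and rank at most $1$ on $\ol X\setminus X$. Let $g$ be a $2\times2$ minor of $F'$ that is not identically zero on $X$, extended by zero to $\partial\Omega$. Then $g$ is continuous, and it is CR off its zero set. By facts (c) and (a), it extends to a non-zero element of $\rA(\Omega)$. Such a function cannot vanish on a non-empty open subset of $\partial\Omega$. Hence $X$ is dense and $F$ is CR. By (a) again, $F$ extends to a map with components in $\rA(\Omega)$.

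Let $z\in\Omega$ and let $Y$ be a pseudoconvex domain containing $\ol{\Omega'}$. For $f$ holomorphic on $Y$, the CR function $f\circ F|_{\partial\Omega}$ extends to an element of $\rA(\Omega)$, which we may evaluate at $z$. This defines a continuous character of the algebra of holomorphic functions on $Y$. It is therefore evaluation at a point of $Y$, which must be $F(z)$. The intersection of all such $Y$ is $\ol{\Omega'}$, so $F(\Omega)\subset\ol{\Omega'}$. Every point of $\partial\Omega'$ is a peak point and $F$ is not constant, so the maximum principle gives $F(\Omega)\subset\Omega'$. Finally, $F$ is proper because $F(\partial\Omega)\subset\partial\Omega'$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{T:peak}
For a $C^1$ map $F:\partial\Omega\to\partial\Omega'$, statements {\rm (i), (ii)} and {\rm (iii)} of Theorem \ref{T:B} are equivalent.
\end{theorem}
\begin{proof}
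(i) $\Rightarrow$ (ii): Apply Theorem \ref{T:HCR} on both domains.

(ii) $\Rightarrow$ (iii): This is case (I) of Theorem \ref{T:admissible}.

(iii) $\Rightarrow$ (i): If $f\in\rA(\Omega')$ peaks on $K$, then $f\circ F$ or its complex conjugate lies in $\rA(\Omega)$ and peaks on $F^{-1}(K)$.
\end{proof}

\section{Symmetries of Henkin measures for algebras of multipliers}\label{S:mult}

The assumption that $a>1$ entered only through the proof of Lemma \ref{L:step}. We now show that it is sharp.

\begin{theorem}\label{T:scale}
Let $F$ be a $C^1$ diffeomorphism of $\bS_d$.
\begin{enumerate}[{\rm (i)}]
\item Let $0<a\leq1$. Then $F_*\Hen(\H_a)=\Hen(\H_a)$ if and only if $F$ is a contact map.
\item Let $a>1$. Then $F_*\Hen(\H_a)=\Hen(\H_a)$ if and only if $F$ or $\ol F$ extends to an automorphism of $\bB_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Assume that $F$ is a contact map. Then so is $F^{-1}$. On the sphere, $\Re(1-\ip{\zeta,\xi})=\frac12|\zeta-\xi|^2$. Lemma \ref{L:Pansu} and compactness thus give
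\begin{equation}\label{Eq:biLip}
|F(\zeta)-F(\xi)|\approx|\zeta-\xi|\qand|1-\ip{F(\zeta),F(\xi)}|\approx|1-\ip{\zeta,\xi}|.
\end{equation}
Uniformly for $1/2\leq r<1$, the kernel $\Re\,(1-r\ip{\zeta,\xi})^{-a}$ is comparable to
\[
\frac1{(1-r+|1-\ip{\zeta,\xi}|)^a}\quad\text{if }a<1,\qquad\frac{1-r+|\zeta-\xi|^2}{(1-r+|1-\ip{\zeta,\xi}|)^2}\quad\text{if }a=1.
\]
Hence $F$ permutes the probability measures of finite energy, and Theorem \ref{T:CH} applies.

For $a=1$, the converse follows from Proposition \ref{P:contact}. Let $a<1$ and assume that $F$ is not a contact map. As in the first paragraph of the proof of that proposition, there is a transverse arc $\gamma$ whose image under $F$ is complex tangential. By \eqref{Eq:arc} and \eqref{Eq:tangential}, we have
\[
|1-\ip{\gamma(s),\gamma(t)}|\approx|s-t|\qand|1-\ip{F(\gamma(s)),F(\gamma(t))}|\lesssim|s-t|^2.
\]
Choose a compact set $K$ of parameters with Hausdorff dimension strictly between $a$ and $\min(1,2a)$. By Frostman's theorem, $\gamma(K)$ carries a probability measure of finite energy, whereas $F(\gamma(K))$ carries none. Since the kernel is positive, $F(\gamma(K))$ is null for every probability measure of finite energy. By Theorem \ref{T:CH}, $F$ does not preserve $\Hen(\H_a)$.

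(ii) Composition with an automorphism of $\bB_d$ preserves the multiplier norm of $\H_a$, as does the map $f(z)\mapsto\ol{f(\ol z)}$. This proves sufficiency. Conversely, if $F$ permutes $\Hen(\H_a)$, then $F$ and $F^{-1}$ are admissible. Conjugating if necessary, we may assume by Theorem \ref{T:admissible} that $F$ extends to a holomorphic self-map of $\bB_d$. Then $F^{-1}$ is CR, so its extension is holomorphic as well. The two extensions are inverse to each other, as this holds on the boundary.
\end{proof}

The following example makes the contrast concrete.

\begin{example}\label{E:contact}
Let $t>1$ and define $\Lambda(x+iy)=tx+it^{-1}y$ for $x,y\in\bR^d$. Put
\[
F(\zeta)=\Lambda\zeta/|\Lambda\zeta|,\quad\zeta\in\bS_d.
\]
Since $\Lambda$ preserves the form $\Im\ip{\cdot,\cdot}$, we have $F^*\theta=|\Lambda\zeta|^{-2}\theta$. Thus, $F$ is a real analytic contact diffeomorphism, and it satisfies \eqref{Eq:biLip}. It is arbitrarily close to the identity when $t$ is close to $1$. Its differential at $e_1$ sends the second basis vector $e_2$ to $e_2$ and $ie_2$ to $it^{-2}e_2$, so neither $F$ nor $\ol F$ is CR.

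By Theorem \ref{T:peak}, there is a peak set $K$ for the ball algebra such that $F^{-1}(K)$ is not a peak set. By Theorem \ref{T:scale}, the same map permutes the Henkin measures of the Drury--Arveson space. In particular, these differ from the classical Henkin measures, which recovers Hartz's solution \cite{Har} of a conjecture from \cite{CD}.
\qed
\end{example}

Differentiability of $F$ was used throughout Sections \ref{S:contact} and \ref{S:complex}. We do not know whether a homeomorphism of the sphere that permutes the peak sets must be a M\"obius map or the conjugate of one.

\end{document}
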